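\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{TA}{\sc theorem A}
\newtheorem*{TAP}{\sc theorem A'}
\newtheorem{thm}{\sc theorem}[section]
\newtheorem{pro}[thm]{\sc proposition}
\newtheorem{lem}[thm]{\sc lemma}
\newtheorem{cor}[thm]{\sc corollary}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\S{{\bf S}}
\def\D{{\bf D}}
\def\T{{\bf T}}
\def\F{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\SS{{\mathcal S}}
\def\X{{\mathcal X}}
\def\G{{\Gamma_1}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sing}{Sing}

\begin{document}

\title[Minimal foliations of codimension one]
{A short construction of minimal foliations of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Meigniez's theorem: in dimension
at least $4$, Thurston's h-principle for foliations of codimension one
can be realized by foliations all of whose leaves are dense. The
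singularities of a Haefliger structure are traded for tori, and the
tori are removed by means of a single three-dimensional model.
The proof covers manifolds with boundary, structures which are not
co-orientable, and all classes $C^r$, $1\le r\le\infty$.
\end{abstract}
\maketitle

\section{Introduction}

A foliation of codimension one has two underlying homotopy classes:
that of a Haefliger structure, or $\G$-structure, and that of a
hyperplane field. Thurston \cite{thurston} proved that on a closed
manifold both can be prescribed. His foliations have compact leaves, and
his control of the first class relies on Mather's theorem \cite{mather}.
Meigniez \cite{meigniez} dispensed with that theorem in dimensions $4$
and higher, and obtained foliations which are \emph{minimal}: every leaf
is dense.

Until section \ref{general_sec}, everything is smooth and co-oriented.
A \emph{formal foliation} is a pair made of a $\G$-structure and a
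hyperplane field. A homotopy of such a pair is a homotopy of each member.

\begin{TA}[Meigniez]
Let $M$ be a closed connected manifold of dimension $n\ge4$. Each
homotopy class of formal foliations on $M$ contains a minimal foliation.
\end{TA}

\begin{cor}\label{euler_cor}
Such a manifold carries a smooth minimal foliation of codimension one
as soon as its Euler characteristic vanishes.
\end{cor}

On $\S^3$ this fails, by Novikov's compact leaf theorem. For an
elementary proof of Thurston's theorem in dimension $3$, see \cite{lm}.

The proof in \cite{meigniez} cancels Morse singularities of all indices
by pairs. This leaves unfoliated holes, which are filled according to
their index. To see that the result is homotopic to the given
$\G$-structure, each operation is shown to be the equatorial section of a
symmetric operation in dimension $n+1$. The hyperplane field is controlled
through the bifurcations of the curve along which two vector fields are
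opposite. The purpose of this paper is to give a simpler proof.

\medbreak
Here is the plan. A Morse point of index $i\ge2$ splits into a singular
circle and a point of index $i-2$. So only points of indices $0$ and $1$
have to be cancelled. That is a problem about line fields in the plane,
and it leaves no hole. One is left with singular tori, and it is easy to
make the leaves dense.

A singular torus disappears if one gives it holonomy: the form
$df+u(f)\,d\theta$ does not vanish on a critical torus of $f$ along which
$d\theta\ne0$ and $u(f)\ne0$. Holonomy is provided by pulling back a fixed
$\G$-structure on $\C\times\R$. Each pullback brings two new singular tori.
We arrange $2n-4$ pullbacks cyclically along a closed transversal, so that
the singular tori of each one receive holonomy from its two neighbors.

The same formula serves for all dimensions and indices. It preserves the
homotopy class of the $\G$-structure because $\C$ is contractible. The
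hyperplane field is prescribed simplex by simplex, the last obstruction
being removed by reversing the orientation of one singular circle.

\medbreak
Several ingredients are borrowed. The use of a closed transversal (the
``worm gallery''), the replacement of a product of spheres by a torus, and
the passage to successive meridians (``rolling up'') are Thurston's
\cite{thurston}; lemma \ref{chain_lem} is a version of the last two.
Making the leaves dense before removing the singularities is Meigniez's
strategy. The idea behind the model is also his: create two Morse points,
suspend a commutator between them, and regularize them by holonomy in an
extra direction (lemma 2.4 of the arXiv text of \cite{meigniez}, to which
our comparisons refer). Using singular circles to represent classes of
nonsingular vector fields goes back to Asimov \cite{asimov}. Actions of
affine groups like the one in lemma \ref{affine_lem} are well known; see
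\cite[section 4.4]{navas}. What we add is the reduction to indices $0$ and
$1$, the description by pullbacks and their cyclic arrangement, and the
resulting control of both homotopy classes.

Section \ref{build_sec} builds a minimal foliation. Sections
\ref{homotopy_sec} and \ref{hyperplane_sec} deal with its two homotopy
classes, and section \ref{general_sec} with the general form of the
theorem. No result of \cite{thurston} or \cite{meigniez} is used.

\subsection{Conventions and notation.}

A $\G$-structure $\xi$ \cite{haefliger} is given by local real functions,
its \emph{first integrals}, related by a cocycle of germs of
diffeomorphisms of $\R$ (increasing ones, in the co-oriented case). It can
be pulled back through any smooth map. A \emph{homotopy} is a
$\G$-structure on $M\times[0,1]$. The differentials of the first integrals
define, up to a positive factor, a $1$-form $d\xi$, whose zero set is
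$\sing(\xi)$. A foliation is a \emph{regular} structure, that is, one
without singularities. The \emph{leaves} of $\xi$ are those of the
foliation induced on $M\setminus\sing(\xi)$, and $\xi$ is \emph{minimal}
if they are all dense. A leaf is \emph{locally dense} if its closure has
an interior point.

A \emph{Morse point} has a chart in which some first integral is a
nondegenerate quadratic form. A \emph{singular torus} is a torus
$C\cong\T^d$, $1\le d\le n-2$, with a chart identifying a neighborhood of
$C$ with a neighborhood of $C\times0$ in $C\times\R^p\times\R^q$, in which
$\xi$ has the first integral
$$Q=|x_+|^2-|x_-|^2\qquad(x_-\in\R^p,\ x_+\in\R^q).$$
It is \emph{indefinite} if $p,q\ge1$. We write $\theta\in\R/2\pi\Z$ for the
first angular coordinate of $C$. A structure is \emph{toral} if its
singular set is a finite union of singular tori.

We use the following elementary facts about a foliation of codimension one
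on a manifold of dimension at least $3$, compact or not (see \cite{cc} for
background).
\begin{enumerate}
\item[(F1)] If the manifold is connected and all leaves are locally dense,
then they are dense. Indeed, the frontier of the closure of a leaf is
closed, saturated and nowhere dense, hence empty.
\item[(F2)] Each point of a locally dense leaf lies on a closed
transversal, since the leaf meets some flow box in infinitely many plaques.
\item[(F3)] If all leaves meeting a path are locally dense, then a positive
transversal goes from its origin to its end. Indeed, among the points lying
on closed transversals, lying on a common immersed one is an equivalence
relation with open classes.
\item[(F4)] By general position, transverse curves can be made embedded,
pairwise disjoint, and disjoint from finitely many given curves. Finitely
many compact transverse arcs of this kind suffice to meet all the leaves
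through a given compact set.
\end{enumerate}

Finally, $\T^k$ embeds in $\R^{k+1}$ for $k\ge1$: the boundary of a tubular
neighborhood of $\T^k\subset\R^{k+1}\subset\R^{k+2}$ is $\T^{k+1}$.

\section{Building a minimal foliation.}\label{build_sec}

Let $M$ be closed and connected, of dimension $n\ge4$ and of Euler
characteristic zero. Let $\xi$ be a $\G$-structure whose singularities are
Morse points. Every structure is homotopic to such a one (the argument is
recalled in section \ref{general_sec}). We change $\xi$ into a minimal
foliation in three steps, after describing the model on which they rely.

\begin{lem}\label{affine_lem}
There are a smooth function $u$ on $\R$, positive on $(-2,2)$ and zero
elsewhere, and a diffeomorphism $b$ of $\R$ supported in $[-5/2,5/2]$, with
the following properties. The time $-2\pi$ map $a$ of $u(y)\partial_y$
satisfies $a=bab^{-1}a^{-1}$, and all orbits of the group
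$\langle a,b\rangle$ in $(-2,2)$ are dense there.
\end{lem}

\begin{proof}
On $(-2,2)$ put $w=\tan(\pi y/4)$ and $t=\sinh w$. Then
$\partial_t=u\,\partial_y$, where
$u=4/\big(\pi(1+w^2)\cosh w\big)$ is flat at $y=\pm2$.
Let $b$ be $t\mapsto2t$. It is odd, and for large $w$ it reads
$w\mapsto w+\phi(e^{-2w})$, with $\phi$ smooth near $0$. In the coordinate
$1/w$ one sees that $b$ is smooth up to $y=\pm2$, with derivative $1$ there.
So it extends as required. Since $a$ is $t\mapsto t-2\pi$, we have
$bab^{-1}=a^2$, and the $b^{-i}ab^{i}$ are arbitrarily small translations.
\end{proof}

\noindent\emph{The model.}
On $\C\times\R$, with coordinates $(z,y)$, modify the function $y$ by
creating a pair of Morse critical points of indices $1$ and $2$
\cite{milnor}. After conjugating by a diffeomorphism of $\R$, we get a
function $F_0$ with critical values $-4$ and $4$, equal to $y$ outside a
compact subset of $\{|z|<1,\ |y|<5\}$. Having no local extremum, it
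satisfies $|F_0|<5$ where $|y|<5$. With the critical points deleted, its
level sets are planes, twice punctured planes, and planes with one handle.
In particular they are connected.

The surface $\Sigma=F_0^{-1}(0)$ is a plane with one handle, and we regard
$\{|z|\ge1\}\subset\C$ as a part of it. The gradient lines give a
diffeomorphism
$$(P_0,F_0):\{|F_0|<3\}\to\Sigma\times(-3,3)$$
such that $P_0(z,y)=z$ for $|z|\ge1$. The group $\pi_1\Sigma$ is free on two
generators, whose commutator is the unit circle. Send them to $b$ and $a$.
The suspension is a foliation $\SS$ of $\Sigma\times\R$, transverse to the
factor $\R$ and defined by $y$ for $|y|>5/2$. Its holonomy around the unit
circle is $a$, so we can arrange that over $\{|z|\ge1\}$ it is defined by
\begin{equation}\label{outer_eq}
dy+u(y)\,d\arg z .
\end{equation}

We shall also need to move the critical values apart. Let $g_1$ be an odd
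diffeomorphism of $\R$, equal to the identity on $[-3,3]$, with $g_1(4)=9$
and $g_1(5)=19/2$. For $0\le s\le1$ put $g_s(y)=(1-s)y+sg_1(y)$ and
$$F_s(z,g_s(y))=g_s(F_0(z,y)),\qquad P_s(z,g_s(y))=P_0(z,y).$$
The \emph{model} $\GG_s$ is the $\G$-structure on $\C\times\R$ which is
$(P_s,F_s)^*\SS$ where $|F_s|<3$, and is defined by $F_s$ where
$|F_s|>5/2$. By construction:
\begin{enumerate}
\item[(G1)] It is given by \eqref{outer_eq} for $|z|\ge1$, and by $y$ near
$\{|y|\ge g_s(5)\}$.
\item[(G2)] Its singularities are two Morse points, of indices $1$ and $2$.
\item[(G3)] In $\D^2\times\R$, every leaf meets $\partial\D^2\times\R$, and
the leaves in $\{|F_s|<2\}$ are dense in this set.
\end{enumerate}

\medbreak\noindent\emph{The plug.}
Choose a map $\psi:\D^{n-1}\to\C$, equal to a constant $R>1$ near the
boundary, such that $N=\psi^{-1}(\D^2)$ is a tube $\T^{n-3}\times\D^2$ on
which $\psi$ is the second projection. To get one, write
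$\T^{n-3}\subset\R^{n-2}$ as the regular zero set of a function $g$ equal to
$1$ near infinity. The function $g(x)+t^2+it$ on $\R^{n-2}\times\R$ has
positive real part near infinity, so it can be made equal to $1$ there
without new zeros. Rescale the domain, and multiply by a large $R$.

To \emph{insert a plug} in a flow box $\D^{n-1}\times[-5,5]$, foliated by the
height $y$, is to replace the foliation there by $(\psi,y)^*\GG_0$. Nothing
changes near the boundary, and two indefinite singular tori appear. Call
$\{|y|<2\}$ the \emph{middle} of the box. Any embedded compact transverse arc
lies in the middle of an arbitrarily thin box.

\begin{lem}\label{plug_lem}
In a foliated manifold, insert plugs in finitely many disjoint boxes, and let
$U$ be the union of their interiors. No new leaf is contained in $U$. For
each old leaf $\ell$, the set $\ell\setminus U$ lies in a single new leaf,
which is locally dense if $\ell$ meets the middle of a box.
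\end{lem}

\begin{proof}
Over the connected set $\D^{n-1}\setminus\Int N$, the plug is a foliated
interval bundle in which $\{|y|<2\}$ is saturated. By (G3), every leaf of the
plug therefore reaches $\partial\D^{n-1}\times[-5,5]$, and those reaching it
at a height $|y|<2$ are locally dense. The set $\ell\setminus U$ is connected
because $\partial\D^{n-1}$ is.
\end{proof}

\subsection{First step: trading the singular points for tori.}
\label{first_sbs}

By the Poincar\'e--Hopf theorem, the following applies to $O=M$.

\begin{pro}\label{toral_pro}
Let $O\subset M$ be a connected open set in which the singularities of $\xi$
are finitely many Morse points, as many of even index as of odd index. Then
$\xi$ can be made toral in $O$ by a modification with compact support in $O$.
\end{pro}

\begin{proof}
\emph{Splitting.} Near a point of index $i\ge2$, write a first integral as
$-|w|^2+Q'(x)$, with $w\in\R^2$ and $Q'$ a nondegenerate quadratic form on
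$\R^{n-2}$. Choose a compactly supported function $\mu$ on $[0,\infty)$ such
that $\mu(t)-t$ has a single critical point, a nondegenerate maximum at some
$t_0>0$. Let $\chi$ be a bump function with small support, equal to $1$ near
$x=0$. Replace the first integral by
$$-|w|^2+Q'(x)+\epsilon\,\chi(x)\,\mu(|w|^2/\epsilon).$$
For small $\epsilon$, the derivative in $x$ vanishes only at $x=0$. So the
critical set consists of the origin, now of index $i-2$, and of the singular
circle $\{x=0,\ |w|^2=\epsilon t_0\}$. After repeating this, all Morse points
have index $0$ or $1$, and there are equally many of each.

\emph{Joining.} Let $o$ and $o'$ be points of indices $0$ and $1$. They have
charts $(x,v)\in\R\times\R^{n-1}$ with first integrals $x^2+|v|^2$ and
$1-x^2+|v|^2$. Take a short segment of the positive $x$-axis at $o$ and one of
the negative $x$-axis at $o'$. Join their free ends by a path in
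$O\setminus\sing(\xi)$. By (F4) and lemma \ref{plug_lem}, after inserting
plugs in $O\setminus\sing(\xi)$ away from the path and the segments, all
leaves of $\xi|O$ meeting the path are locally dense. By (F3) and (F4), there
is then an embedded arc $A\subset O$ from $o$ to $o'$, which follows these
segments near its ends and whose interior is a positive transversal.
Prolong $A$ slightly along both axes.

\emph{Cancelling.} Near a transverse arc, a first integral amounts to a
parametrization of the arc. So the germs at $o$ and $o'$ of our two first
integrals extend to a first integral $f$ near $A$. The two germs of $v$ extend
to a submersion $v$ into $\R^{n-1}$ vanishing along $A$, after changing the
sign of one coordinate at $o'$ if needed. The function $f-|v|^2$ is $x^2$ near
$o$ and $1-x^2$ near $o'$, and has positive derivative along $A$ in between.

Fix a function $h$ on an open interval $I\supset[0,1]$, equal to $t^2$ near
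$0$ and to $1-(t-1)^2$ near $1$, with $h'>0$ on $(0,1)$ and $h'<0$ outside
$[0,1]$. Then $f-|v|^2=h(t)$, for a function $t$ equal to $x$ near $o$ and to
$1+x$ near $o'$, with nonzero derivative along $A$. After shrinking $I$, the
pair $(t,v)$ is a chart $I\times\{|v|^2<\epsilon\}$. In this chart $\xi$ is
the pullback, through $(t,v)\mapsto(t,|v|^2)$, of the foliation
$d\varrho+h'(t)\,dt=0$ of the strip $I\times[0,\epsilon)$, whose coordinates
we call $(t,\varrho)$.

Choose a function $g$ with compact support in the strip, such that
$g(t,0)>h'(t)$ for all $t\in I$. The line field
\begin{equation}\label{strip_eq}
d\varrho+\big(h'(t)-g(t,\varrho)\big)\,dt=0
\end{equation}
is another foliation of the strip. Its pullback is defined by
$d|v|^2+(h'-g)\,dt$, which vanishes nowhere. Substituting it for $\xi$ removes
$o$ and $o'$. Treat the remaining pairs in the same way, one after the other.
\end{proof}

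\subsection{Second step: making the leaves dense.}\label{second_sbs}

Now $\xi$ is toral. Near a singular torus which is not indefinite, let $f$ be
a multiple of $Q$ so large that $\{|f|\le5\}$ is a compact tube in the chart.
Replace $\xi$ in this tube by $(e^{i\theta},f)^*\GG_0$. This is the regular
foliation $df+u(f)\,d\theta=0$, which contains a Reeb component.

The remaining tori being indefinite, every leaf meets the compact complement
of a small open neighborhood of $\sing(\xi)$. By (F4), finitely many disjoint
transverse arcs meet all leaves. Insert a plug around each of them. By lemma
\ref{plug_lem} and (F1), the new structure is minimal. It is toral, and its
tori are indefinite.

\subsection{Third step: removing the tori.}\label{third_sbs}

Applying the next proposition to each torus in turn gives a minimal
foliation, and proves corollary \ref{euler_cor}.

\begin{pro}\label{remove_pro}
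Let $C$ be an indefinite singular torus of a minimal toral structure $\xi$.
Then $\xi$ can be modified, away from the other tori, into a minimal structure
whose singular set is $\sing(\xi)\setminus C$.
\end{pro}

The proof occupies the rest of this section. Put
$$k=n-3\ge1,\qquad m=k+1,\qquad H=10m-1/2,\qquad Y=\R/20m\Z .$$

\subsubsection{The domain.}
Rescale the chart of $C$ so that it contains $\{|x_-|,|x_+|\le10\}$, and put
$\rho=|x_-|\,|x_+|$. Where $\rho>0$, a point is determined by its projection
to $C$, the directions of $x_-$ and $x_+$, and the values of $\rho$ and $Q$.
Thus, in the compact block $E=\{\rho\le2,\ |Q|\le\eta\}$, the part
$\{\rho\ge1\}$ is a product $L\times[-\eta,\eta]$, where
$$L=C\times\S^{p-1}\times\S^{q-1}\times[1,2].$$
We call the last direction \emph{vertical}, and identify $L$ with $L\times0$.

In each component of $L$, mark an interior point at which $\theta\neq0$. By
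(F2) there is a closed transversal through it, vertical near this point.
Running twice around it if necessary, we may assume that its normal bundle is
trivial. Make these transversals embedded and disjoint. They meet
$\{Q=0,\ \rho\le3\}$ in finitely many points. By an isotopy preserving $Q$ and
supported in $\{0<\rho<3\}$, push all these points, except the marked ones,
into $\{\rho>2\}$. For small $\eta$, the transversals now meet $E$ only along
the vertical segments through the marked points.

Extend $f=HQ/\eta$ along the transversals as a first integral with values in
$Y$, mapping each of them diffeomorphically onto $Y$. They have a thin
neighborhood $\Delta\times Y$, on which $f$ is the second projection, and which
meets $E$ in $\Delta\times[-H,H]\subset L\times[-H,H]$. Here
$\Delta\subset\Int L\setminus\{\theta=0\}$ consists of one closed ball in each
component of $L$. We shall modify $\xi$ inside
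$$K=E\cup(\Delta\times Y).$$

\subsubsection{A chain of linked tori.}

\begin{lem}\label{chain_lem}
There are maps $\psi_0,\dots,\psi_m:L\to\C$ and a constant $R>1$ such that:
\begin{enumerate}
\item[(a)] The sets $N_j=\psi_j^{-1}(\D^2)$ are disjoint tubes $V_j\times\D^2$
in $\Int L$. On $N_j$, the map $\psi_j$ is the second projection, and the other
$\psi_i$ factor through the first.
\item[(b)] Each $V_j$ carries a vector field on which $d\arg\psi_i$ is positive
whenever $|i-j|=1$.
\item[(c)] Near $\{\rho=1\}$, $\psi_0=Re^{i\theta}$ and $\psi_j=R$ for $j\ge1$.
Near $\{\rho=2\}$, and on $\{\theta=0\}$, all $\psi_j$ equal $R$.
\item[(d)] $\psi_m=R$ outside a compact subset of $\Int\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in one component of $L$, so a factor $\S^0$ is replaced by a point. We
take $R=1$ for the moment. Let $\kappa$ be $0$ on $[0,5/4]$ and $1$ on
$[7/4,\infty)$, with $\kappa'>0$ in between and $\kappa(3/2)=1/2$. The function
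$$\Psi(\theta,\rho)=(1-\kappa(\rho))\,e^{i\theta}+\kappa(\rho)$$
has the single zero $(\pi,3/2)$, which is regular. As a function on $L$ it
satisfies the conditions on $\psi_0$ in (c).

We first turn its zero set in $L$ into a torus. Near $(\pi,3/2)$, write
$\Psi=t_-+it_+$ and use $(t_-,t_+)\in(-2\delta,2\delta)^2$ as coordinates. If
$p\ge2$, embed $\T^{p-1}$ in $\S^p$ and delete a point on each side. This gives
a torus separating the two ends of $\S^{p-1}\times\R$. After rescaling, it is
the regular zero set of a function $G_-$ on $\S^{p-1}\times\R$, equal to the last
coordinate $t_-$ for $|t_-|\ge\delta$. If $p=1$, put $G_-=t_-$. Define $G_+$ on
$\S^{q-1}\times\R$ likewise. Set
$$\psi_0=\Psi+\chi\cdot\big((G_--t_-)+i(G_+-t_+)\big),$$
where $\chi(t_-,t_+)$ has compact support and equals $1$ on
$[-\delta,\delta]^2$. There is no zero with $|t_-|\ge\delta$ or
$|t_+|\ge\delta$. So the zero set $V_0=\{G_-=G_+=0\}$ is regular, and is a torus
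$\T^{d-1}\times\T^{p-1}\times\T^{q-1}=\T^k$. Choose angular coordinates on it.
After an isotopy supported in $\Int L\setminus\{\theta=0\}$, its point
$(\pi,\dots,\pi)$ lies in $\Int\Delta$.

Suppose that $\psi_j$ is constructed, $j\le k$, and that its zero set $V_j$ is
regular and is a torus with angular coordinates $\alpha_1,\dots,\alpha_k$, where
$\alpha_j=\arg\psi_{j-1}$ if $j\ge1$. By convention, $\alpha_{k+1}$ means
$\alpha_k$. Take a thin tube $\{|\psi_j|\le2\epsilon_j\}$, identified with the
product of $V_j$ by a disk so that $\psi_j$ is the second projection. It should
miss $\partial L$, $\{\theta=0\}$ and the previous $V_i$. Put
$$\psi_{j+1}=\Psi(\alpha_{j+1},|\psi_j|/\epsilon_j)$$
in the tube, and $\psi_{j+1}=1$ outside. The zero set
$$V_{j+1}=\{\alpha_{j+1}=\pi,\ |\psi_j|=3\epsilon_j/2\}$$
is regular. It is a torus, whose coordinates are those of $V_j$ with
$\alpha_{j+1}$ replaced by $\arg\psi_j$. This continues the induction. On $V_j$
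we have $\arg\psi_{j+1}=\alpha_{j+1}$, so the fields
$\partial_{\alpha_1}+\dots+\partial_{\alpha_k}$ satisfy (b).

Each point of $V_{j+1}$ is close to the point of $V_j$ which has the same
coordinates, except that $\alpha_{j+1}=\pi$. Hence, if the tubes are thin
enough, all of $V_k$ is close to the point $(\pi,\dots,\pi)$ of $V_0$, and the
tube around $V_k$ lies in $\Int\Delta$. This gives (d).

It remains to get (a). For very small $\epsilon$, the sets
$\{|\psi_j|\le2\epsilon\}$ are disjoint product tubes, with $\psi_j$ as second
projection. In the $j$-th one, precompose each $\psi_i$, $i\ne j$, with a radial
map which is the identity near the boundary and collapses
$\{|\psi_j|\le\epsilon\}$ onto $V_j$. This preserves (b), (c), (d), and the
inequality $|\psi_i|>2\epsilon$ on that tube. Finally multiply all the maps by
$R=1/\epsilon$.
\end{proof}

\subsubsection{The new structure.}\label{new_ssbs}
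Regard the $\psi_j$ as functions on $K$: they are independent of the vertical
coordinate on $L\times[-H,H]$ and on $\Delta\times Y$, and are given on
$E\cap\{\rho\le1\}$ by the first formulas of (c). From now on $j$ runs over
$\Z/2m\Z$, with $\psi_{-j}=\psi_j$, $N_{-j}=N_j$ and $V_{-j}=V_j$. Put
$y_j=f-10j$, regarded as a real number where it is within $10$ of $0$, and
$$Z_j=N_j\times\{|y_j|<19/2\}.$$
These cylinders lie in $\Int K$: this follows from the value of $H$ for $j\ne m$,
and from (d) for $j=m$. They are pairwise disjoint, since two of them with the
same base have their centers at least $20$ apart in $Y$.

For $0\le s\le1$, define $f_s:K\to Y$ by
$$f_s=10j+F_s(\psi_j,y_j)\ \text{ on }Z_j,\qquad f_s=f\ \text{ elsewhere}.$$
On the slab $W_j=\{|f_s-10j|<3\}$, define $p_j:W_j\to\Sigma$ by
$$p_j=P_s(\psi_j,y_j)\ \text{ on }W_j\cap Z_j,\qquad
p_j=\psi_j\ \text{ on }W_j\setminus Z_j .$$
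The last formula makes sense. Indeed, a point of $W_j\setminus Z_j$ either lies
in $Z_{j\pm1}$, or lies in no cylinder and has $|y_j|<3$; in both cases
$|\psi_j|>1$. The two formulas fit smoothly because $P_s(z,y)=z$ for $|z|\ge1$.

Let $\xi_s$ be the structure which is
\begin{equation}\label{new_eq}
(p_j,\,f_s-10j)^*\SS\quad\text{on each }W_j,
\end{equation}
and is defined by $f_s$ outside the sets $\{|f_s-10j|\le5/2\}$. It is defined by
$f$ near $\partial K$. This follows from (c) on the part $\{\rho=2\}$, and from
(d) on the rest of $\partial K$, which lies in $W_m$. We extend it by $\xi$
outside $K$. The structure required by the proposition is $\xi_1$; the other
values of $s$ will serve in section \ref{homotopy_sec}.

\subsubsection{Regularity.}\label{regular_ssbs}
Outside the cylinders, by \eqref{outer_eq},
\begin{equation}\label{out_eq}
d\xi_1=df+\sum_j u(y_j)\,d\arg\psi_j ,
\end{equation}
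each term being read as zero outside its slab. Over $L$, this form equals $1$ on
the vertical field $\partial_f$. On $E\cap\{\rho\le1\}$ it is
$df+u(f)\,d\theta$, which vanishes nowhere since $u(0)>0$. Thus $C$ is no longer
singular.

The cylinder $Z_j$ is the product of $V_j$ by a part of the model, with
coordinates $(z,y)=(\psi_j,y_j)$. Where $|F_1|<3$, the structure $\xi_1$ is the
pullback of $\SS$ through the submersion $(P_1,F_1)$. Elsewhere in $Z_j$,
\begin{equation}\label{in_eq}
d\xi_1=dF_1+u(F_1-10)\,d\arg\psi_{j+1}+u(F_1+10)\,d\arg\psi_{j-1}.
\end{equation}
By (a) and (b), the $d\arg\psi_{j\pm1}$ are nonsingular forms on the factor
$V_j$, whereas $dF_1$ is a form on the other factor. At a zero of $dF_1$ we have
$F_1=\pm9$, so exactly one of the last two coefficients is nonzero. Hence $\xi_1$
is regular on all of $K$.

\subsubsection{Minimality.}
First, \emph{every point of $K$ is joined to $\partial K$ in its new leaf.} We
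move the point as follows, stopping as soon as it hits $\partial K$.

If it lies in $E\cap\{\rho<1\}$, keep $f$ and the projection to $C$ fixed. Since
$Q$ is indefinite, we can reach $\{\rho=1\}$. If it lies over $\Int N_j$, keep
its projection to $V_j$ fixed. By (a), the structure induced on this
three-dimensional slice is $\GG_1$ in $Z_{\pm j}$, and is defined by $f$
elsewhere. By (G3) we reach a point over $\partial N_j$. (From a Morse point of
$\GG_1$, start along its level cone.) Finally, over $L\setminus\bigcup\Int N_j$
the foliation is transverse to the vertical. There we lift to the leaf a path
leading to $\{\rho=2\}$; such a path exists because the $V_j$ have codimension
$2$.

Second, \emph{for each leaf $\ell$ of $\xi$, the set $\ell\setminus\Int K$ lies in
one new leaf.} It is enough to join, in a new leaf, two points of $\partial K$
lying in the same component of a level set of $f|K$. At the levels outside
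$(-H,H)$, such a component meets $\partial K$ in a connected set, because $\Delta$
consists of balls. At the other levels, rotate both points within $\partial K$
until $\theta=0$. As $E$ and $f$ are invariant under this rotation, the points can
then be joined in their level inside $E\cap\{\theta=0\}$. By (c), the structure
induced on this hypersurface is still defined by $f$.

So each leaf of $\xi_1$ contains $\ell\setminus\Int K$ for some leaf $\ell$ of
$\xi$. Its closure then contains the nonempty open set $M\setminus K$, and (F1)
completes the proof of proposition \ref{remove_pro}.\qed

\section{Controlling the homotopy class as a $\G$-structure.}
\label{homotopy_sec}

\begin{pro}\label{homotopy_pro}
Each modification made in section \ref{build_sec} is a homotopy of
$\G$-structures, stationary outside the domain where it takes place.
\end{pro}

\begin{proof}
Homotopic maps pull a structure back to homotopic structures. This settles the
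splitting, and any other compactly supported change of a real first integral,
such as the creation of a pair of Morse points.

A plug, or a Reeb component as in \ref{second_sbs}, replaces a first integral $f$
by a structure $(\psi,f)^*\GG_0$. Deform $\psi$ linearly to the constant $R$ (any
$R>1$ in the second case). By (G1), the structure remains defined by $f$ near the
boundary of the domain, and at the end it is defined by $f$ everywhere.

In the cancellation, the old and the new structures are pulled back through
$(t,|v|^2)$ from two foliations of the strip, which agree outside the support of
the function $g$ of \eqref{strip_eq}. By increasing its second component, deform
this map, with compact support, to one which misses the support of $g$. The two
pullbacks become equal.

In the third step, the formulas of \ref{new_ssbs} are smooth in $s$. Read on
$K\times[0,1]$, they define a homotopy from $\xi_1$ to $\xi_0$. Now $F_0=y$ for
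$|y|\ge5$. So $\xi_0$ equals $(\psi_j,y_j)^*\GG_0$ on each of the disjoint layers
$\{|y_j|<5\}$ of $K$, and equals $\xi$ near their boundaries. In each layer,
deform $\psi_j$ linearly to $R$ as above. By (c) and (d), nothing moves near
$\partial K$.
\end{proof}

\section{Controlling the homotopy class as a hyperplane field.}
\label{hyperplane_sec}

We represent hyperplane fields by nonsingular $1$-forms. To a toral structure $\xi$
we attach such a form $\omega_\xi$, by adding to $d\xi$ a term $\chi\,d\theta$ at
each singular torus. Here $\chi\ge0$ is positive on the torus and has small support
in its chart. The homotopy class of $\omega_\xi$ does not depend on the functions
$\chi$, but it may change when a coordinate $\theta$ is replaced by $-\theta$. For a
foliation, $\omega_\xi=d\xi$.

\begin{lem}\label{compare_lem}
The second and third steps preserve the homotopy class of $\omega_\xi$.
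\end{lem}

\begin{proof}
Let $\omega_0$, $\omega_1$ be two nonsingular forms. Suppose that the points where
they are negatively proportional lie in an open set carrying a nonsingular vector
field $X$ with $\omega_0(X)\ge0$ and $\omega_1(X)\ge0$. Then the forms are homotopic.
Indeed, let $\beta\ge0$ be a function supported in this open set and positive at
those points, and fix a metric. The form
$$(1-t)\,\omega_0+t\,\omega_1+t(1-t)\,\beta\,\langle X,\cdot\,\rangle
\qquad(0<t<1)$$
is positive on $X$ where $\beta>0$, and is clearly nonzero where $\beta=0$.

Apply this to the forms before and after a modification. The forms
$df+\chi\,d\theta$ and $df+u(f)\,d\theta$ are nowhere negatively proportional. This
settles the Reeb components, and the part $E\cap\{\rho\le1\}$ in the third step. In
the rest of $K$, outside the interiors of the cylinders, both forms are positive on
the vertical by \eqref{out_eq}. In $\Int Z_j$, take for $X$ the field on the factor
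$V_j$ given by lemma \ref{chain_lem}(b). Then $df(X)=0$. Also $d\xi_1(X)=0$ where
$|F_1|<3$, and $d\xi_1(X)\ge0$ elsewhere by \eqref{in_eq}.

In a plug, both forms are positive on $\partial_y$ outside $\Int N\times(-5,5)$.
Inside, take $X=\partial_\theta$, where $\theta$ is the first coordinate of
$\T^{n-3}$.
\end{proof}

\begin{pro}\label{class_pro}
Let $\lambda$ be a nonsingular $1$-form, and $\xi$ a $\G$-structure whose
singularities are Morse points. Then $\xi$ is homotopic to a toral structure $\xi'$
such that $\omega_{\xi'}$ is homotopic to $\lambda$.
\end{pro}

We use Pontryagin's classical computation \cite{pontryagin}: for $l\ge3$ the group
$\pi_{l+1}(\S^l)$, identified with the cobordism group of framed closed curves in
$\R^{l+1}$, has order $2$. Its nonzero element is a round circle whose standard
framing has been twisted by the generator of $\pi_1{\rm SO}(l)$.

\begin{proof}
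Triangulate $M$ so that the Morse points miss the $(n-1)$-skeleton. Since
$\R^n\setminus0$ is $(n-2)$-connected, after a homotopy $\lambda=d\xi$ on the
$(n-2)$-skeleton. On each $(n-1)$-simplex $\sigma$, the two forms then differ by an
element of $\pi_{n-1}(\S^{n-1})=\Z$. In a small ball bisected by $\sigma$, create a
pair of Morse points of indices $1$ and $2$, one on each side. Their Poincar\'e--Hopf
indices are $-1$ and $+1$, so this changes the integer by $\pm1$, and we choose the
sign by choosing the sides. Repeating this, we make all these integers zero. After a
homotopy, $\lambda=d\xi$ on the $(n-1)$-skeleton. Create one more such pair inside
each $n$-simplex.

Let $B$ be an $n$-simplex. As $d\xi$ agrees on $\partial B$ with the nonsingular form
$\lambda$, it has in $B$ as many Morse points of even index as of odd index. Apply
proposition \ref{toral_pro} to the interior of each $B$, and call $\xi'$ the result.
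In $B$, at least one singular circle $c$ comes from a splitting. Let $\omega_+$ and
$\omega_-$ be the forms $\omega_{\xi'}|B$ given by the two orientations of $c$. They
equal $\lambda$ on $\partial B$. Since $\pi_n(\S^{n-1})=\Z/2$, there are just two
homotopy classes rel.\ $\partial B$ of such nonsingular forms. So it suffices to show
that $\omega_+$ and $\omega_-$ are not homotopic rel.\ $\partial B$; we then give $c$
the suitable orientation.

Trivialize $T^*B$ so as to extend the Cartesian frame of the Morse chart $(w,x)$ in
which $c$ was created. Consider
$$\Phi:B\times[-1,1]\to\R^n,\qquad
\Phi(\cdot,\tau)=\tfrac{1+\tau}2\,\omega_++\tfrac{1-\tau}2\,\omega_- .$$
Its zero set is $c\times0$. Near $c$, a first integral is $-r^2+Q'(x)$, where $r$ is a
function of $|w|$, and $\theta=\arg w$. Taking $\chi=1$ there, we get
$$\Phi=-2r\,dr+\tau\,d\theta+dQ'.$$
The normal coordinates $(r,\tau,x)$ give the standard framing of the round circle
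$c\times0$. In the frame $(dr,d\theta,dx)$, the derivative of $\Phi$ with respect to
them is a constant invertible matrix. Along $c$, this frame makes one full turn
relative to the Cartesian one. So $c\times0$, framed by $\Phi$, is not
null-cobordant. Hence no map into $\R^n\setminus0$ has the same boundary values as
$\Phi$, which is what we had to show.
\end{proof}

\begin{proof}[Proof of theorem A]
Given a formal foliation $(\xi,\ker\lambda)$, make the singularities of $\xi$ Morse
points, apply proposition \ref{class_pro}, and perform the second and third steps.
The result is a minimal foliation. It lies in the prescribed classes by proposition
\ref{homotopy_pro} and lemma \ref{compare_lem}.
\end{proof}

\section{Generalizations.}\label{general_sec}

A $\G$-structure $\xi$ of class $C^r$, co-oriented or not, has a normal line bundle
$\nu$. It is the restriction to the zero section of a $C^r$ foliation $\X$, defined
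near this section in $\nu$ and transverse to the fibres \cite{haefliger}. Its
differential $d\xi$ is a continuous $1$-form with values in $\nu$. A homotopy
identifies the normal bundles of its two ends.

\begin{TAP}[Meigniez]
Let $M$ be a compact connected manifold of dimension $n\ge4$, and let
$1\le r\le\infty$. Let $\xi$ be a $\G$-structure of class $C^r$ on $M$ whose
restriction to $\partial M$ is regular. Let $\lambda$ be a nonsingular $\nu$-valued
$1$-form, equal to $d\xi$ along $\partial M$. Then $\xi$ is $C^r$-homotopic rel.\
$\partial M$ to a minimal $C^r$ foliation $\F$, such that $d\F$ is homotopic to
$\lambda$ rel.\ $\partial M$ among nonsingular forms.
\end{TAP}

In \cite{meigniez} the datum is a nonsingular twisted vector field $V:\nu\to TM$,
negatively transverse to $\xi$ along $\partial M$, and the conclusion is that $V$ is
homotopic rel.\ $\partial M$ to a field negatively transverse to $\F$. That statement
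follows by choosing $\lambda$ with $\lambda(V)<0$, since this inequality is a convex
condition on each of $\lambda$ and $V$.

\begin{proof}
\emph{Morse position.} Small $C^r$ sections of $\nu$ pull $\X$ back to structures
homotopic to $\xi$. Cover $M$ by compact sets $M_0,\dots,M_l$. We take for $M_0$ a
neighborhood of $\partial M$ on which $\xi$ is regular. Each other $M_i$ lies in an
interior chart over which $\X$ has a first integral. Over such a chart, a small change
of the induced first integral $f$ amounts to a small change of the section.

Suppose that the singularities in $M_0\cup\dots\cup M_{i-1}$ are Morse points. They
are isolated, so the other singularities in $M_i$ form a compact set. Let $\chi$ have
compact support in the chart, vanish near these Morse points, and equal $1$ near this
compact set. Replace $f$ by $f+\chi(g-f)$, where $g$ is a smooth Morse function
$C^1$-close to $f$. Regularity on a compact set is a $C^1$-open condition. So all
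singularities in $M_0\cup\dots\cup M_i$ are now Morse points, and we conclude by
induction.

From here on, the proof of theorem A applies, for the following reasons.

\emph{Differentiability.} Each modification, and each homotopy of section
\ref{homotopy_sec}, is given by smooth formulas in a chart, and it is enough for the
chart to be $C^r$. In particular, the new singularities come with $C^r$ charts. The
other charts used are the flow boxes, the chart $(t,v)$ of \ref{first_sbs}, and
$\Delta\times Y$. Each is made from a first integral near a $C^r$ curve and a
submersion into $\R^{n-1}$ vanishing along that curve, so no derivative is lost. In
section \ref{hyperplane_sec} the forms need only be continuous, the computation near
$c$ being done in its chart.

\emph{Boundary.} The leaves are transverse to $\partial M$, so each meets $\Int M$ in
a nonempty connected set. Hence all arcs and closed transversals, and therefore all
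modifications, can be taken in $\Int M$. In proposition \ref{class_pro}, the equality
$\lambda=d\xi$ already holds on the simplices of $\partial M$, and we leave them alone.

\emph{Co-orientation.} Facts (F1), (F2) and (F4) do not require it. The first step,
where (F3) is used, takes place inside simplices, over which $\nu$ is trivial. Every
other modification takes place in a domain having a first integral with values in $\R$
or in $Y$. This first integral trivializes $\nu$ there, and the formulas of section
\ref{hyperplane_sec} are read in that trivialization.
\end{proof}

\end{document}
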